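\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{\mbox{Rep}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\re}{\operatorname{Re}}

\title{Modular categories with a prime larger than the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We determine the modular categories whose dimension is
divisible by a prime $p$ exceeding the rank $r$. For $p>r+1$ there are three
classical series. For $p=r+1$ we get, apart from products and from an
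irreducible cuspidal case, only modular data of Haagerup--Izumi type.
\end{abstract}
\maketitle

\section{Introduction}
All categories in this note are defined over $\BC$. A modular category is a
ribbon fusion category with invertible $S-$matrix, and its rank is the number
of its simple objects. In \cite{O1} Ostrik classified the ribbon fusion
categories of rank 3 by means of the Galois action on the $S-$matrix, and asked
whether each rank contains finitely many ribbon categories. The answer is
positive \cite{BNRW1,JMNR}. The classification itself has advanced one rank at
a time \cite{RSW,BNRW2,NRWW}, and with the help of a computer it has reached
rank 12 at the level of modular data \cite{NRW}. Here we carry out a part of it
in all ranks at once.

We say that a prime $p$ {\em divides} $\dim(\cC)$ if it divides the norm of
this algebraic integer. If $\cC$ is modular of rank $r$, the Galois symmetry
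gives $p\le 2r+1$, and the case of equality is settled by \cite{NWZ}. We treat
the whole range $p>r$.

To state the result we need three families. Let $p\ge 5$ and
$\zeta=e^{2\pi i/p}$. We write $\Rep(\widehat{so}(3)_{p-2})$ for the integer
spin part of $\Rep(\widehat{sl}(2)_{p-2})$. We write $\cD_p$ for the category
of local modules over the algebra of type $D$ in $\Rep(\widehat{sl}(2)_{2p-2})$,
see \cite{KO}. Finally, let $c\in\BF_p^\times$, let $G$ be an abelian group of
order $p-4$, and let $Q:G\to\BC^\times$ be a non-degenerate quadratic form. Put
$$\omega(g,h)=\frac{Q(g+h)}{Q(g)Q(h)},\quad
\alpha^{-1}=\sum_{g\in G}Q(g),\quad \gamma^{-1}=\sum_{a\in\BF_p}\zeta^{ca^2}.$$
A modular category is {\em of Haagerup--Izumi type} if for some $c,G,Q$ its
simple objects can be labeled by $\be$, $Y$, $L_a$ ($a\in\BF_p^\times/\pm1$),
$B_g$ ($g\in (G\setminus 0)/\pm 1$) so that the twists are
$1,1,\zeta^{ca^2},Q(g)$ and the $S-$matrix is proportional to
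$$\left(\begin{array}{cccc}
\frac{\alpha+\gamma}2&\frac{\alpha-\gamma}2&-\gamma&\alpha\\[2pt]
\frac{\alpha-\gamma}2&\frac{\alpha+\gamma}2&\gamma&\alpha\\[2pt]
-\gamma&\gamma&\gamma(\zeta^{2cab}+\zeta^{-2cab})&0\\[2pt]
\alpha&\alpha&0&\alpha(\omega(g,h)+\omega(g,h)^{-1})
\end{array}\right).\eqno(*)$$
For $p=13$ and $G=(\BZ/3\BZ)^2$ this is the shape of the modular data of the
center of the Haagerup category.

\medskip
{\bf Main Theorem.} Let $\cC$ be a modular category of rank $r$ and let
$p\ge5$ be a prime dividing $\dim(\cC)$. If $p>r$, then one of the following
holds.

(a) $r=\frac{p-1}2$ and $\cC$ is a Galois conjugate of
$\Rep(\widehat{so}(3)_{p-2})$.

(b) $r=\frac{p+3}2$ and $\cC$ has the modular data of a Galois conjugate of
$\cD_p$.

(c) $r=\frac{p+7}2$ and $\cC$ is metaplectic, that is, a
$\BZ/2\BZ-$equivariantization of a Tambara--Yamagami category for $\BZ/p\BZ$.

(d) $r=p-1$ and $\cC$ is of Haagerup--Izumi type.

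(e) $r=p-1$ and $\cC$ is the product of a category from (a) and a modular
category of rank 2.

(f) $r=p-1$ and the modular representation of $\cC$ is, up to a character, an
irreducible cuspidal representation of $\SL_2(\BF_p)$.

\medskip
Thus outside the three series (a)--(c) every prime $p\ge5$ dividing the
dimension is at most $r+1$. This bound is attained for each $p$, see Section
4.6. For Drinfeld centers the statement becomes simpler.

\medskip
{\bf Corollary.} Let $\cA$ be a spherical fusion category and let $p\ge5$ be a
prime dividing $\dim(\cA)$. Then the rank of $\cZ(\cA)$ is at least $p-1$. If it
equals $p-1$, then $p-4$ is a square and $\cZ(\cA)$ is of Haagerup--Izumi type.

\medskip
The matrices $(*)$ were found in the centers of particular categories by Izumi
\cite{Iz} and by Evans and Gannon \cite{EG1,EG2}, and were studied further in
\cite{GI}. The theorem shows that they are forced by the rank and a single
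prime. In particular the group $G$, the form $Q$ and the difference 4 between
$p$ and $|G|$ all come out of the proof. The closest earlier result is due to
Yu \cite{Yu}: if a modular representation is the sum of two even Weil
representations of distinct prime levels, then the levels differ by 4. In our
situation the second summand is arbitrary, and nothing is known in advance about
its level or its decomposition.

The proof has three steps. A Galois symmetry, which turns out to be a
reflection, produces a distinguished object $Y$ and determines its fusion rules
up to some integer parameters. The second Frobenius--Schur indicators then bound
the rank from below in terms of these parameters. In the extreme case a
comparison of two moments shows that the remaining objects form a two-valued
group. The use of representations of $\SL_2(\BZ/\fn\BZ)$ follows
\cite{Eh,BNRW2,NRWW}, and the use of the second indicator to bound
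multiplicities goes back to \cite{O2}. The fusion rules of $Y$ have the form
found in \cite{SWY} for the centers of near-group categories.

Some questions are left open. In (b) and (d) we determine the modular data and
not the category, and we do not determine the primes for which (f) occurs. We
also do not decide whether there are finitely many fusion categories of each
rank.

\section{Recollections}
This section collects the known results which we use.

\subsection{$\tilde S-$matrix} Let $\cC$ be a modular category, see \cite{BK}.
For simple objects we write $d_X$ for the dimension, $\theta_X$ for the twist
and $N_{XA}^B$ for the fusion coefficients. The matrix $\tilde S$ satisfies the
balancing equation
$$\theta_X\theta_A\tilde S_{XA}=\sum_BN_{X^*A}^B\theta_Bd_B.$$
The numbers $d_X$ are real and nonzero. The maps
$\chi_A(X)=\tilde S_{XA}/d_A$ are all the ring homomorphisms $K(\cC)\to\BC$.
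Their values are algebraic integers, $\chi_A(X^*)=\overline{\chi_A(X)}$, and
$$\sum_X\chi_A(X)\overline{\chi_B(X)}=\delta_{AB}f_A,\quad\mbox{where }
f_A=\dim(\cC)/d_A^2.$$
Hence $f_A$ is an algebraic integer. The group $Gal(\bar\BQ/\BQ)$ permutes the
$\chi_A$, and if $\sigma\chi_A=\chi_B$ then $\sigma(f_A)=f_B$.

\subsection{Modular representation} Let $V$ be the Hermitian space with an
orthonormal basis $e_X$ indexed by the simple objects. Let $\fs,\ft$ be the
standard generators of $\SL_2(\BZ)$. There is a unitary representation $\rho$ of
$\SL_2(\BZ)$ on $V$ such that $S=\rho(\fs)$ is a multiple of $\tilde S$ and
$T=\rho(\ft)$ is a multiple of ${\rm diag}(\theta_X)$. It is unique up to the
twelve characters of $\SL_2(\BZ)$, and each such character is determined by its
value at $\ft$. Let $\fn$ be the order of $T$. For every choice of $\rho$ the
following properties hold.

(a) $S$ is symmetric. The matrix of multiplication by $X$ is
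$N_X=S\Delta_XS^{-1}$, where $\Delta_X={\rm diag}(\chi_A(X))$ (Verlinde formula).

(b) $\rho$ factors through $\SL_2(\BZ/\fn\BZ)$ and the entries of $S$ lie in
$\BQ(e^{2\pi i/\fn})$, see \cite{NS2} and \cite[Theorem II]{DLN}.

(c) The diagonal matrices of $\SL_2(\BZ/\fn\BZ)$ act on $V$ by signed
permutations of the basis, see \cite[Theorem II and Section 4]{DLN}.

(d) A prime $p\ge5$ divides $\dim(\cC)$ if and only if it divides $\fn$, see
\cite[Theorem 3.9]{BNRW1} and \cite[Theorem II]{DLN}.

(e) No proper nonzero subrepresentation of $V$ is spanned by basis vectors.
Indeed, its orthogonal complement would have the same property, while all the
coordinates of $Se_\be$ are nonzero.

\subsection{Indicators} The second Frobenius--Schur indicator $\nu(X)$ of a
simple object is $\pm1$ if $X$ is self-dual and is 0 otherwise. By
\cite{Ba,NS1},
$$\nu(X)=\frac1{\dim(\cC)}\sum_{A,B}N_{AB}^Xd_Ad_B\theta_A^2\theta_B^{-2}.$$
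The right hand side is $(N_X\xi,\xi)$ for $\xi=T^2Se_\be$. Put $R=S^{-1}T^2S$
and $\pi_A=|R_{A\be}|^2$. Then 2.2(a) and the orthogonality relations give
$$\nu(X)=(\Delta_XRe_\be,Re_\be),\qquad \sum_X\nu(X)\chi_A(X)=f_A\pi_A.\eqno(1)$$

\subsection{Weil representations} Let $p\ge5$ and $P=\frac{p-1}2$. For
$c\in\BF_p^\times$ put $\fg=\sum_{a\in\BF_p}\zeta^{ca^2}$, so $|\fg|^2=p$. The
group $\SL_2(\BF_p)$ acts on the space with orthonormal basis $\delta_a$,
$a\in\BF_p$, by
$$\ft\delta_a=\zeta^{ca^2}\delta_a,\qquad
\fs\delta_a=\fg^{-1}\sum_b\zeta^{-2cab}\delta_b.$$
The matrix ${\rm diag}(j,j^{-1})$ sends $\delta_a$ to
$\left(\frac jp\right)\delta_{j^{\pm1}a}$, the exponent depending on
conventions. The even and odd parts $W_c^+$ and $W_c^-$ are irreducible of
dimensions $P+1$ and $P$, and up to isomorphism they depend only on $c$ modulo
squares. The other nontrivial irreducible representations have dimensions $p$
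and $p+1$, or are cuspidal of dimension $p-1$, see \cite{Bo}.

We set $[a]=\zeta^{2ca}+\zeta^{-2ca}\ne0$. In the basis $\delta_0$,
$(\delta_a+\delta_{-a})/\sqrt2$ of $W_c^+$, the entries of $\fs$ at the places
$(0,0)$, $(0,a)$, $(a,b)$ are $1/\fg$, $\sqrt2/\fg$, $[ab]/\fg$.

\subsection{Transitive categories} A modular category is transitive if the
Galois group permutes the $\chi_A$ transitively. By \cite{NWZ} a nontrivial
transitive category is a product of Galois conjugates of categories
$\Rep(\widehat{so}(3)_{q-2})$ for distinct primes $q\ge5$. The twist of such a
factor has order $q$.

\subsection{Two-valued groups} An involutive commutative two-valued group is a
set with an element $o$ and a commutative associative operation $x*y$, whose
values are unordered pairs, such that $o*x=\{x,x\}$ and such that $o\in x*y$ if
and only if $x=y$. For an abelian group $G$ the set $G/\pm1$ with
$g*h=\{g+h,g-h\}$ is an example. Buchstaber, Gaifullin and Veselov \cite{BGV}
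proved that a finite involutive commutative two-valued group is either of this
form or belongs to one of two further series, called unipotent and special. All
members of these two series contain an element $x\ne o$ with $x*x=\{o,o\}$. So
we have the following statement.

\medskip
{\bf Theorem} (\cite{BGV}). A finite involutive commutative two-valued group in
which $x*x\ne\{o,o\}$ for all $x\ne o$ is isomorphic to $G/\pm1$ for an abelian
group $G$ of odd order.

\section{Modular data with a large prime}
Throughout this section $\cC$ is a modular category of rank $r$ and $p\ge5$ is a
prime dividing $\dim(\cC)$, with $r\le p-1=2P$. We call a simple object $X$
{\em singular} if $p$ divides the order of the root of unity $T_{XX}$, and
{\em regular} otherwise. This does not depend on the choice of $\rho$.

\subsection{The action of $\SL_2(\BF_p)$} Write $\fn=p^i\fn'$ with
$p\nmid\fn'$. By 2.2(d) we have $i\ge1$. The group $\SL_2(\BZ/\fn\BZ)$ is the
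product of $\SL_2(\BZ/p^i\BZ)$ and $\Gamma'=\SL_2(\BZ/\fn'\BZ)$. Let $\ft_p$ be
the first component of $\ft$. The vectors fixed by $\ft_p$ form the span of the
$e_X$ with $X$ regular.

\medskip
{\bf Proposition.} We have $i=1$, and for a suitable choice of $\rho$ one of the
following holds.

(i) $V=W_c^-\otimes U$, where $U$ is a representation of $\Gamma'$ of dimension
1 or 2.

(ii) $V$ is a cuspidal representation of $\SL_2(\BF_p)$ of dimension $p-1$, and
$\Gamma'$ acts trivially.

(iii) $V=W_c^+\oplus V_0$, where $\Gamma'$ acts trivially on $W_c^+$ and
$\SL_2(\BF_p)$ acts trivially on $V_0$.

\medskip
{\bf Proof.} The element $\ft_p$ is conjugate to $\ft_p^{j^2}$ for every $j$
prime to $p$, and it has an eigenvalue of order $p^i$. Hence
$r\ge p^{i-1}P$, so $i=1$.

By counting dimensions, the sum of the nontrivial constituents of $V$ with
respect to $\SL_2(\BF_p)$ is one cuspidal representation of dimension $p-1$, or
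one $W_c^+$, or one or two odd Weil representations. In the first two cases
$\Gamma'$ acts on this constituent by a character, which we remove by changing
$\rho$. This gives (ii) and (iii). In the last case the isotypic components of
$V$ have disjoint $\ft_p-$spectra, so each of them is spanned by basis vectors.
By 2.2(e) there is only one component, and we get (i). $\square$

\subsection{A reflection} For the rest of Section 3 we assume that we are in
case (iii). For each $a\in\BF_p^\times/\pm1$ the eigenvalue $\zeta^{ca^2}$ of
$\ft_p$ is simple. It belongs to a singular object $L_a$, and these are all the
singular objects.

Embed $W_c^+$ in $V$ isometrically. Then $(\delta_a+\delta_{-a})/\sqrt2$ goes to
$\eps_ae_{L_a}$ with $|\eps_a|=1$, and
$S_{L_aL_b}=\eps_a\bar\eps_b[ab]/\fg$. Since $S$ is symmetric, $\eps_a^2$ does
not depend on $a$. After rescaling the embedding we have $\eps_a=\pm1$. Let $u$
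be the image of $\delta_0$. It is a unit vector in the span of the regular
objects, $Tu=u$, and $V_0$ is the orthogonal complement of $u$ in this span. For
regular $X$ we have $S_{XL_a}=\sqrt2\eps_au_X/\fg$ and
$S_{L_aX}=\sqrt2\eps_a\bar u_X/\fg$. Hence $u$ is real and
$$S_{L_aL_b}=\eps_a\eps_b[ab]/\fg,\qquad
S_{XL_a}=\sqrt2\,\eps_au_X/\fg\quad(X\mbox{ regular}).\eqno(2)$$

{\bf Lemma.} The vector $u$ has exactly two nonzero coordinates, and they are
equal to $\pm1/\sqrt2$.

\medskip
{\bf Proof.} Choose $j\equiv1\pmod{\fn'}$ which is not a square modulo $p$. The
matrix ${\rm diag}(j,j^{-1})$ acts trivially on $V_0$ and sends $u$ to $-u$. So
on the span of the regular objects it acts as the reflection $1-2uu^t$. By
2.2(c) this is a signed permutation matrix. Its diagonal entries $1-2u_X^2$ are
therefore $0$ or $\pm1$, that is $u_X^2\in\{0,\frac12,1\}$.

It remains to exclude $u=\pm e_X$. In this case $W_c^+$ is spanned by basis
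vectors, so $V=W_c^+$ and $\fn=p$. But $S_{XL_a}=\pm\sqrt2/\fg$ does not lie in
$\BQ(\zeta)$, which contradicts 2.2(b). $\square$

\subsection{The object $Y$} For the rest of Section 3 we assume in addition that
$\be$ is regular. Since $S_{\be L_a}\ne0$, formula (2) gives $u_\be\ne0$.
Changing the sign of the embedding if necessary, we can write
$$u=(e_\be+we_Y)/\sqrt2,\qquad w=\pm1,$$
for a regular object $Y\ne\be$. From $Tu=u$ we get $T={\rm diag}(\theta_X)$ and
$\theta_Y=1$. Let $\cB$ be the set of the remaining regular objects, so that
$r=P+2+|\cB|$. The space $V_0$ is spanned by $v=(e_\be-we_Y)/\sqrt2$ and by the
$e_B$, $B\in\cB$.

Put $M=\fg S$, $\beta=(Mv,v)$ and $y_B=M_{\be B}$. Since $S$ preserves $W_c^+$
and $V_0$, in the order $\be,Y,L_a,B$ we have
$$M=\left(\begin{array}{cccc}
\frac{1+\beta}2&w\frac{1-\beta}2&\eps_b&y_{B'}\\[2pt]
w\frac{1-\beta}2&\frac{1+\beta}2&w\eps_b&-wy_{B'}\\[2pt]
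\eps_a&w\eps_a&\eps_a\eps_b[ab]&0\\[2pt]
y_B&-wy_B&0&M_{BB'}\end{array}\right),\qquad M\bar M=p.\eqno(3)$$
The first row is proportional to the dimensions. So $\beta$ and $y_B$ are real,
$\beta\ne\pm1$ and $y_B\ne0$. Also $f_A=p/M_{\be A}^2$, and the norm of the
first row gives
$$\sum_{B\in\cB}y_B^2=(p-\beta^2)/2.\eqno(4)$$
From (3) we read off
$$\chi_\be(Y)=\chi_Y(Y)^{-1}=w\frac{1-\beta}{1+\beta},\qquad
\chi_{L_a}(Y)=w,\qquad\chi_B(Y)=-w.$$
These numbers are real, so $Y$ is self-dual. Let $J$ be the operator equal to
$1$ on $W_c^+$ and to $-1$ on $V_0$. The operator $\Delta_Y-wJ$ vanishes on all
$e_{L_a}$ and $e_B$, and computing it on $u$ and $v$ we find
$$\Delta_Y=wJ+\frac{2w}{1-\beta^2}(\beta u-v)(\beta u-v)^t.\eqno(5)$$
Now $J$ commutes with $S$, and $M(\beta u-v)=\sqrt2\,z$, where
$$z=w\beta e_Y+\beta\sum_a\eps_ae_{L_a}-\sum_By_Be_B.$$
So the Verlinde formula gives
$$N_Y=wJ+\mu zz^t,\qquad\mu=\frac{4w}{p(1-\beta^2)}.\eqno(6)$$

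Assume that $\beta\ne0$. By (6) the numbers
$$m:=N_{YY}^Y=\mu\beta^2,\qquad k_B:=N_{YY}^B=-w\mu\beta y_B,\qquad
N_{YY}^{L_a}=mw\eps_a$$
are nonzero, hence are positive integers. Put $n=p/\beta^2$. Then
$$\eps_a=w,\quad n=p+\frac{4w}m,\quad y_B=-\frac{w\beta k_B}m,\quad
N_{YB}^{B'}=-w\delta_{BB'}+\frac{k_Bk_{B'}}m.\eqno(7)$$
In particular $m$ divides $k_B^2$. The rational number $f_B=nm^2/k_B^2$ is an
integer. Equation (4) becomes
$$\sum_Bk_B^2=m^2P+2wm.\eqno(8)$$

\subsection{Counting self-dual objects} We continue to assume $\beta\ne0$. So far
nothing prevents $\cB$ from consisting of a few objects with large $k_B$. The
indicators exclude this.

We have $(Ru,u)=(T^2Su,Su)=\frac1p\sum_{a\in\BF_p}\zeta^{2ca^2}$, so
$|(Ru,u)|^2=1/p$. Define $\tau\in\BC$ by $(Rv,v)=\beta\tau(Ru,u)$. Since
$Re_\be=(Ru+Rv)/\sqrt2$ with $Ru\in W_c^+$ and $Rv\in V_0$, we get
$$\pi_\be=\frac{|1+\beta\tau|^2}{4p},\qquad
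\pi_Y=\frac{|1-\beta\tau|^2}{4p},\qquad
\sum_B\pi_B=\frac12-\frac{|\tau|^2}{2n}.\eqno(9)$$

{\bf Lemma.} We have $\nu(Y)=1$, $|1-\tau|^2=4/m$ and
$$\sum_B\nu(B)k_B=mP+\delta,\quad\mbox{where }\delta=wm\re(1-\tau).$$
In particular $\delta$ is an integer and $|\delta|\le2\sqrt m$.

\medskip
{\bf Proof.} We have $(JRe_\be,Re_\be)=0$. Hence (1) and (5) give
$$\nu(Y)=\frac{2w}{1-\beta^2}|(Re_\be,\beta u-v)|^2=
\frac{w\beta^2|1-\tau|^2}{p(1-\beta^2)}=\frac m4|1-\tau|^2.$$
Since $\nu(Y)=\pm1$, the first two assertions follow.

The second formula in (1) can be written as
$\sum_X\nu(X)M_{XA}=p\pi_A/M_{\be A}$. Take it for $A=\be$ and subtract $w$
times the same formula for $A=Y$. The objects $L_a$ drop out, and we obtain
$$(1-w)\beta+2\sum_B\nu(B)y_B=
\frac{|1+\beta\tau|^2}{2(1+\beta)}-\frac{|1-\beta\tau|^2}{2(1-\beta)}=
\beta\,\frac{2\re\tau-1-\beta^2|\tau|^2}{1-\beta^2}.$$
Here $|\tau|^2=2\re\tau-1+4/m$ and $4\beta^2/(m(1-\beta^2))=wp$. So the right
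hand side equals $\beta(2\re\tau-1-wp)$. Substituting $y_B$ from (7) we get the
result. $\square$

\medskip
{\bf Proposition.} If $\beta\ne0$, then $w=-1$, $m=1$, $|\cB|=P-2$, and
$k_B=\nu(B)=1$ for all $B\in\cB$.

\medskip
{\bf Proof.} Let $s$ be the number of self-dual objects in $\cB$. Since
$r\le2P$, we have $s\le|\cB|\le P-2$. By (8) and the Lemma,
$$0\le\sum_B(k_B-m\nu(B))^2=m^2(s-P)+2m(w-\delta).\eqno(10)$$
It follows that $m\le w-\delta\le w+2\sqrt m$.

If $w=-1$, this says $(\sqrt m-1)^2\le0$. So $m=1$ and $\delta=-2$. Then (10)
forces $s=P-2$ and $k_B=\nu(B)$ for all $B$, as required.

It remains to exclude $w=1$. In this case $m\le5$, and we have two
possibilities.

\smallskip
{\bf Case 1.} $m\ne4$. Then $m$ is squarefree, so $k_B=ml_B$ with integers
$l_B$. By (8) we have $\sum l_B^2=P+2/m$, so $m=1$ or $m=2$. Hence $n$ is an odd
integer, and $l_B$ is odd because $f_B=n/l_B^2$ is an integer. For both values
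of $m$ we have $\delta\ge-2$, so
$$\sum_Bl_B(l_B-\nu(B))=(2-\delta)/m\le4.$$
All the terms are nonnegative, and a term with $l_B\ge3$ is at least 6. Thus all
$l_B$ equal 1 and $|\cB|=P+2/m$, a contradiction.

\smallskip
{\bf Case 2.} $m=4$. Then $n=p+1$ and $k_B=2l_B$ with integers $l_B$. The number
$\delta$ is even and $-4\le\delta\le-3$, so $\delta=-4$ and $\tau=2$. Now (10)
forces $s=P-2=|\cB|$ and $\sum(l_B-2\nu(B))^2=2$. In particular all $\nu(B)$
equal 1. Since $\sum l_B=2P-2=2|\cB|+2$, there are two objects $E,E'\in\cB$ with
$l_E=l_{E'}=3$. The set $\cB'$ of the other $P-4$ objects has $l_B=2$. We have
$f_B=n$ on $\cB'$ and $f_E=f_{E'}=4n/9$. The set $\cB$ is characterized by the
condition $\chi_B(Y)=-1$, so both $\cB'$ and $\{E,E'\}$ are Galois stable.

For $B\in\cB$ put
$$z_B=\sum_X\nu(X)\chi_B(X)=\sum_{B'\in\cB}\chi_B(B').$$
These are algebraic integers, and $z_B=f_B\pi_B\ge0$ by (1). By (9),
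$$\sum_{B\in\cB'}z_B+\frac94(z_E+z_{E'})=P-1.\eqno(11)$$
The orthogonality of the rows $\be$ and $B$ of $M$ reads
$\sum_{B'}l_{B'}\chi_B(B')=2$, that is
$$\chi_B(E)+\chi_B(E')=2-2z_B.\eqno(12)$$
For $B\in\cB'$ the symmetry of $M$ gives $2\chi_B(E)=3\chi_E(B)$, and similarly
for $E'$. So (12) shows that $z_B=1+3\xi_B$ with an algebraic integer $\xi_B$.
In particular $z_B>0$. The product of the $z_B$ over $\cB'$ is a positive
integer, so their sum is at least $P-4$. By (11) the integer $z_E+z_{E'}$ is
divisible by 4 and is at most $4/3$. Thus $z_E=z_{E'}=0$ and
$\sum_{\cB'}\xi_B=1$.

For every real $\xi>-\frac13$ with $\xi\ne0$ we have $\xi-\log|\xi|>\frac34$.
The nonzero $\xi_B$ are such numbers, their sum is 1, and their product is a
nonzero integer. Hence exactly one of them is nonzero, and it equals 1.

Finally we compute the squared norm of $M(e_E+e_{E'})$, which must be $2p$. We
have $y_E^2=9p/4n$ and $y_B^2=p/n$ for $B\in\cB'$. The coordinates $\be$ and $Y$
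contribute $18p/n$ in total. By (12) the coordinates $E$ and $E'$ contribute
$18p/n$, and a coordinate $B\in\cB'$ contributes $36\xi_B^2p/n$. So $2p=72p/n$,
whence $n=36$ and $p=35$. This is not a prime. $\square$

\section{Identification of modular categories}
We keep the assumptions of Section 3 and go through the possibilities found
there. Case (ii) of Proposition 3.1 is case (f) of the Main Theorem.

\subsection{} $V=W_c^-\otimes U$. Let $\phi_a=(\delta_a-\delta_{-a})/\sqrt2$,
$1\le a\le P$. The eigenspaces of $\ft_p$ are the spaces $\phi_a\otimes U$.
Multiplying $c$ by a square we may assume that $e_\be\in\phi_1\otimes U$. Let
$\phi_1\otimes u_i$ be the basis vectors lying in this space, with
$e_\be=\phi_1\otimes u_1$. Applying the diagonal matrices of $\SL_2(\BF_p)$ and
using 2.2(c), we see that all the basis vectors are of the form
$\pm\phi_a\otimes u_i$.

Let $X_a$ be the object corresponding to $\pm\phi_a\otimes u_1$. If $A$
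corresponds to $\pm\phi_b\otimes u_i$, then
$$\chi_A(X_a)=\pm\frac{\zeta^{2cab}-\zeta^{-2cab}}{\zeta^{2cb}-\zeta^{-2cb}},$$
with a sign depending only on $a$. This is independent of $i$. So
$\Delta_{X_a}$, and hence $N_{X_a}$, acts only on the first tensor factor.
Therefore the $X_a$ span a fusion subcategory $\cD$. Up to signs and a scalar
its $S-$matrix is the matrix of $\fs$ on $W_c^-$, so $\cD$ is modular. The
formula above shows that $\cD$ is transitive. Its twists are
$\zeta^{c(a^2-1)}$. By 2.5 it is a Galois conjugate of
$\Rep(\widehat{so}(3)_{p-2})$. By \cite{Mu} we have $\cC\simeq\cD\boxtimes\cD'$
with $\cD'$ modular of rank $\dim U$. This gives (a) and (e).

\subsection{} $V=W_c^+\oplus V_0$ and $\be$ is singular. Multiplying $c$ by a
square we may assume that $\be=L_1$. Since $S_{X\be}\ne0$, formula (2) shows that
$u_X\ne0$ for all regular $X$. By Lemma 3.2 there are exactly two regular
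objects $X_\pm$, and $r=P+2$. The space $V_0$ is a line on which $T=1$, so $S=1$
on it as well. Up to changing the signs of basis vectors we therefore have
$$S_{L_aL_b}=\frac{[ab]}\fg,\quad S_{L_aX_\pm}=\frac1\fg,\quad
S_{X_\pm X_\pm}=\frac1{2\fg}+\frac12,\quad S_{X_+X_-}=\frac1{2\fg}-\frac12,$$
and $T$ has entries $\zeta^{ca^2},1,1$. The Galois group permutes these pairs of
matrices transitively as $c$ varies.

The category $\cD_p$ has rank $P+2\le p-1$ and central charge $3(p-1)/p$. Its
unit is singular, and the two halves of the object of highest weight $p-1$ are
regular. So it falls under the present case. Hence for some Galois conjugate
$\cD$ of $\cD_p$ the categories $\cC$ and $\cD$ have the same $T$, and their
matrices $S$ are conjugate by a diagonal matrix of signs $\eta_X$ with
$\eta_\be=1$. By the Verlinde formula their fusion coefficients $N_{XA}^B$
differ by the factors $\eta_X\eta_A\eta_B$. Both are nonnegative, so $\eta$ is a
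$\BZ/2\BZ-$grading of $\cD$. A modular category without nontrivial invertible
objects has no nontrivial gradings \cite{GN}, and $\cD_p$ is such a category.
Thus $\eta=1$ and we get (b).

\subsection{} $V=W_c^+\oplus V_0$, the unit is regular and $\beta=0$. All the
eigenvalues of $N_Y$ are $\pm1$, so $Y$ is invertible of order 2. By (6) we have
$N_{YL_a}^{L_a}=w$. Hence $w=1$, $d_Y=1$ and $Y\otimes L_a\cong L_a$.

The set $\cB$ is nonempty by (4), and $Y$ permutes it. By (6) the restriction of
$1+N_Y$ to the span of $\cB$ has rank 1, so $\cB$ is a single orbit. Since
$\chi_B(Y)=-1$, the balancing equation gives $\theta_{Y\otimes B}=-\theta_B$.
Thus $\cB=\{B,Y\otimes B\}$ has two elements and $r=P+4$.

As $d_Y=\theta_Y=1$, the object $Y$ generates a copy of $\Rep(\BZ/2\BZ)$. Let
$\cC'$ be the de-equivariantization of $\cC$ with respect to it. This is a
$\BZ/2\BZ-$crossed braided category whose equivariantization is $\cC$. Its
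trivial component comes from the objects centralizing $Y$, that is from $\be$,
$Y$ and the $L_a$, see \cite[Section 4.4]{DGNO}. By (3) the Frobenius--Perron
dimension of $L_a$ is 2, so $L_a$ splits in $\cC'$ into two invertible objects.
The objects $B$ and $Y\otimes B$ give one simple object. So $\cC'$ has $p$
invertible objects in the trivial component and one simple object in the other
component. It is a Tambara--Yamagami category for $\BZ/p\BZ$, and we get (c). We
refer to \cite{ACRW} for the classification of metaplectic categories.

\subsection{} $V=W_c^+\oplus V_0$, the unit is regular and $\beta\ne0$. By
Proposition 3.4 and (7) we have
$$r=p-1,\quad n=p-4,\quad|\cB|=\frac{n-1}2,\quad w=\eps_a=-1,\quad y_B=\beta,\quad
\frac{-4\beta^2}{p(1-\beta^2)}=1.$$
All the simple objects are self-dual, so $M$ is real. If $p=5$, then $V_0$ is a
line with $T=1$. Hence $S=1$ on $V_0$, $\beta=\fg$, and (3) is $(*)$ with $G=0$.
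Assume now that $p>5$.

We have $M_{BB'}=\beta\chi_B(B')=\beta\chi_{B'}(B)$. The relation $M^2=p$ gives
$$\sum_{A\in\cB}\chi_A(B)=-1,\qquad
\sum_{A\in\cB}\chi_A(B)\chi_A(B')=n\delta_{BB'}-2.\eqno(13)$$
The Verlinde formula reads
$N_{XX'}^{X''}=\frac1p\sum_AM_{XA}M_{X'A}M_{X''A}/M_{\be A}$. Together with (6)
it yields
$$N_{BL_a}^{L_b}=N_{BL_a}^{B'}=N_{BL_a}^Y=1,\qquad N_{BB'}^Y=1+\delta_{BB'},
\qquad N_{BB'}^{B''}=1+e_{BB'B''},\eqno(14)$$
where
$$e_{BB'B''}=\frac1n\Big(4+\sum_{A\in\cB}\chi_A(B)\chi_A(B')\chi_A(B'')\Big).$$
In particular the numbers $e_{BB'B''}$ are integers.

\medskip
{\bf Lemma.} There are an abelian group $G$ of order $n$ and a labeling
$\cB=\{B_g\}$ by $(G\setminus0)/\pm1$ with the following properties. The number
$e_{B_gB_hB}$ is 1 if $B$ is $B_{g+h}$ or $B_{g-h}$, and is 0 otherwise. For each
$g\ne0$ there is a character $\lambda_g$ of $G$ such that
$\chi_{B_g}(B_h)=\lambda_g(h)+\lambda_g(h)^{-1}$ for all $h\ne0$.

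\medskip
{\bf Proof.} Consider the functions on the set $\{*\}\sqcup\cB$, with the mean
$$\langle\varphi\rangle=\frac1n\Big(\varphi(*)+2\sum_{A\in\cB}\varphi(A)\Big).$$
For $B\in\cB$ define $\hat B$ by $\hat B(*)=2$ and $\hat B(A)=\chi_A(B)$. By
(13) we have $\langle1\rangle=1$, $\langle\hat B\rangle=0$ and
$\langle\hat B\hat B'\rangle=2\delta_{BB'}$. So 1 and the $\hat B$ form an
orthogonal basis. Also $\langle\hat B\hat B'\hat B''\rangle=2e_{BB'B''}$, whence
$$\hat B\hat B'=2\delta_{BB'}+\sum_{B''}e_{BB'B''}\hat B''.\eqno(15)$$
Evaluating (15) at $*$ we get $\sum_{B''}e_{BB'B''}=2-\delta_{BB'}$. Therefore
$$\sum_{B,B',B''}e_{BB'B''}=2|\cB|^2-|\cB|=\frac{(n-1)(n-2)}2.$$
On the other hand, by (13) the function $\sum_B\hat B^2$ equals $2(n-1)$ at $*$
and $n-2$ elsewhere. The mean of its square is $n(n-1)$. By (15) the same mean
equals
$$\sum_{B,B'}\langle(\hat B\hat B')^2\rangle=4|\cB|+2\sum_{B,B',B''}e_{BB'B''}^2.$$
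So the sum of the squares of the integers $e_{BB'B''}$ is also $(n-1)(n-2)/2$.
It follows that each of them is 0 or 1.

Let $\hat o$ be the constant function 2. We have shown that the product of two
of the functions $\hat o,\hat B$ is a sum of two of them. Moreover
$\hat B^2=\hat o+\hat B''$, and for $B\ne B'$ the product $\hat B\hat B'$ has two
distinct summands, neither of which is $\hat o$. The functions are linearly
independent, so this defines an involutive commutative two-valued group on
$\{o\}\sqcup\cB$. It satisfies the assumption of Theorem 2.6. Hence it is
$G/\pm1$ with $|G|=2|\cB|+1=n$.

The algebra of functions is thereby identified with the subalgebra of $\BC[G]$
fixed by $g\mapsto-g$. Evaluation at $B_g$ is a character of this subalgebra,
and it extends to a character $\lambda_g$ of $\BC[G]$. $\square$

\medskip
Now we determine the twists. Put $Q(g)=\theta_{B_g}$ for $g\ne0$ and $Q(0)=1$.
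Let $\Omega$ be the sum of all the simple objects other than $\be$. By (14) we
have $B\otimes L_a=\Omega$. Since $M_{BL_a}=0$, the balancing equation gives
$$\sum_{A\ne\be}\theta_AM_{\be A}=0.\eqno(16)$$
By (14) and the Lemma we have $B_g\otimes B_h=\Omega+B_{g+h}+B_{g-h}$, where
$B_0$ stands for $\be+Y$. Note that $M_{\be\be}+M_{\be Y}=\beta=M_{\be B}$. So
the balancing equation and (16) give, for $g,h\ne0$,
$$Q(g)Q(h)(\lambda_g(h)+\lambda_g(h)^{-1})=Q(g+h)+Q(g-h).\eqno(17)$$
The left hand side is nonzero, since $\lambda_g(h)$ has odd order. Two complex
numbers of modulus 1 are determined by their sum when this sum is nonzero.
Hence
$$Q(g+h)Q(g-h)=Q(g)^2Q(h)^2.$$
This also holds if $g=0$ or $h=0$.

By induction $Q(jg)=Q(g)^{j^2}$, so the values of $Q$ have odd order. Put
$\omega(g,h)=Q(g+h)/Q(g)Q(h)$. For fixed $h$ the function
$\psi(g)=\omega(g,h)^2=Q(g+h)/Q(g-h)$ satisfies $\psi(0)=1$ and
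$\psi(g+g')\psi(g-g')=\psi(g)^2$. Since $|G|$ is odd, $\psi$ is a character of
$G$, and so is $\omega(\cdot,h)$. Thus $Q$ is a quadratic form, and (17) says
that
$$\chi_{B_g}(B_h)=\omega(g,h)+\omega(g,h)^{-1}.$$
The form is non-degenerate. Indeed, if $\omega(g,\cdot)=1$ for some $g\ne0$, then
$\chi_{B_g}(B)=2$ for all $B\in\cB$, contrary to (13).

Finally, with $\alpha^{-1}=\sum_gQ(g)$, equation (16) reads
$$-\frac{1-\beta}2-\frac{\fg-1}2+\beta\,\frac{\alpha^{-1}-1}2=0.$$
So $\beta=\alpha\fg$. Dividing (3) by $\fg=\gamma^{-1}$ we obtain the matrix
$(*)$, and we get (d).

\subsection{} The cases treated in Sections 4.1--4.4, together with case (ii) of
Proposition 3.1, exhaust all the possibilities. So we have proved

\medskip
{\bf Main Theorem.} A modular category whose dimension is divisible by a prime
$p\ge5$ larger than its rank belongs to one of the classes (a)--(f) listed in
the Introduction.

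\medskip
{\bf Proof of the Corollary.} Let $\cC=\cZ(\cA)$. Then $p$ divides
$\dim(\cC)=\dim(\cA)^2$. Assume that the rank of $\cC$ is at most $p-1$. There is
a modular representation of $\cC$ with $S=\tilde S/\dim(\cA)$ and
$T={\rm diag}(\theta_X)$, so the unit is regular. Cases (i) and (ii) of
Proposition 3.1 have no regular objects. Hence we are in the situation of
Section 3.3. The representation used there has the same $T$, so it is the same
representation.

Let $\ell\in V$ be the class of the object of $\cC$ induced from the unit of
$\cA$. Its coordinates are nonnegative integers, $\ell_\be=1$, and $\ell$ is fixed
by $S$ and $T$, see \cite[Section 2.2]{O2}. So $\ell\in V_0$, and $(\ell,u)=0$
gives $w=-1$ and $\ell_Y=1$. This excludes the case of Section 4.3, where $w=1$.
Thus $\cC$ has rank $p-1$ and is of Haagerup--Izumi type. The coordinate $\be$ of
the equation $S\ell=\ell$ reads $\alpha(1+\sum_B\ell_B)=1$. So $\alpha$ is
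rational, and $p-4=|\alpha|^{-2}$ is a square. $\square$

\subsection{} We conclude with two remarks on the case $p=r+1$.

\medskip
{\bf Remark 1.} The bound $p\le r+1$ is attained for every prime $p\ge5$ by the
products in (e). It is also attained by case (d). Indeed, Radchenko and Wheeler
\cite{RW} constructed a near-group category of type $\BZ/n\BZ+n$ for every $n$.
For $n=p-4$ its center is the product of a pointed category and a modular
category with modular data of the form $(*)$, see \cite{EG2,SWY}. The bound in
the Corollary is attained by the Fibonacci category for $p=5$ and by the
Haagerup category for $p=13$.

\medskip
{\bf Remark 2.} Case (f) does occur. The root lattice parts of the quantum group
categories of types $B_2$, $G_2$ and $E_7$, at roots of unity of orders $11$,
$17$ and $23$ respectively, have ranks $10$, $16$ and $22$; compare \cite{Eh}. It
would be interesting to know whether there are examples with $p>23$.

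\end{document}
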